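# Dyonic Black Hole Pairs: Orbits at Second Post-Newtonian Order, Luminosities and Inspiral

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two black holes (BHs) whose electric and magnetic charges are in different proportions orbit on a cone. Such pairs have so far been studied with Newtonian gravity and the leading Lorentz force. However, the precession and the additional radiation found in this way are of first post-Newtonian (1PN) order, as are several effects that were left out.

In this article, we derive the complete conservative dynamics of two non-spinning dyonic BHs through 2PN order, for arbitrary masses and charges. With $\kappa=q_1g_2-q_2g_1$, the Lagrangian consists of a duality invariant form of the known electric one, the monopole coupling, a 1.5PN correction to that coupling, and a repulsive potential $G\kappa^2/c^4r^3$. We show that the cone survives, and obtain the periastron advance and the binding energy in closed form.

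Thereafter, we compute the electromagnetic luminosity through relative 1PN order for arbitrary orbits, the 1PN gravitational luminosity for circular orbits, and the next-to-leading order inspiral for any eccentricity. The electromagnetic luminosity contains an interference term which, for moderate charges, reverses the sign of the known $\kappa^2$ correction.

## I. Introduction

General relativity allows a stationary BH to carry magnetic as well as electric charge. For an isolated BH the distinction is immaterial, since a duality rotation turns one kind of charge into the other and leaves the geometry unchanged. For two BHs it matters. A single rotation can remove both magnetic charges only if $\kappa=q_1g_2-q_2g_1$ vanishes. Otherwise the electromagnetic (EM) field stores an angular momentum $|\kappa|/c$ even when the BHs are at rest, and the orbit leaves the plane.

Das Gupta and Sirtaz [1] solved the non-relativistic motion of such a pair, and calculated the EM and gravitational wave (GW) luminosities. Their orbits precess, and their luminosities contain terms in $\kappa^2$. When the charges are comparable to $\sqrt G$ times the masses, both effects are of relative order $v^2/c^2$. They can therefore be predicted only together with the other relativistic corrections of that order. Our objective is to supply these corrections, and to carry the orbital dynamics on to order $v^4/c^4$.

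Section II reviews earlier work and introduces the duality invariants. The 2PN Lagrangian, eq.(10), is derived in section III. Section IV gives the Hamiltonian, eq.(15), and the orbital observables. Radiation and inspiral are taken up in section V. Section VI contains checks and an example, and section VII concludes.

## II. Charged Black Holes, Dyons and Duality

### Earlier Studies

Conical motion around a monopole goes back to Poincaré [2]. Liu and collaborators studied dyonic BH pairs on circular [3], elliptical [4] and hyperbolic [5] orbits, including the orbital decay. Like [1], these papers use Newtonian orbits with the dipole and quadrupole formulae. Cheung et al. [6] treated the relativistic scattering of two dyons without gravity.

Much more is known when $\kappa=0$, a case that duality maps to a purely electric pair [7]. Its 2PN dynamics was studied by Gupta [8] and by Placidi et al. [9], and its scattering at third post-Minkowskian order by Wilson-Gerow [10]. Post-Newtonian fluxes are given in [11–13]. We use the Lagrangian of [9] as an input. To our knowledge, no post-Newtonian treatment of a gravitating pair with $\kappa\neq0$ has been given.

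### Duality Invariants

Let the dyons D1 and D2 have masses $m_a$, positions $\vec x_a$ and complex charges $Z_a=q_a+ig_a$. We write $\vec x=\vec x_1-\vec x_2=r\vec n$, $\vec v=\dot{\vec x}$ and $\vec a=\dot{\vec v}$. We use Gaussian units with $G=c=1$, and call a term $n$PN if it carries $c^{-2n}$ when $c$ is restored.

A duality rotation multiplies $Z_a$ and $\vec E+i\vec B$ by a common phase. Its invariants are

$$\sigma_{ab}=\mathrm{Re}\,\bar Z_aZ_b,\qquad \kappa=\mathrm{Im}\,\bar Z_1Z_2,\qquad \kappa^2=\sigma_{11}\sigma_{22}-\sigma_{12}^2 . \tag{1}$$

If a unit electric charge on the world-line of D2 produces the fields $\vec E,\vec B$ in flat space-time, the force on D1 is

$$\sigma_{12}(\vec E+\vec v_1\times\vec B)+\kappa\,(\vec v_1\times\vec E-\vec B). \tag{2}$$

We work in the usual formal PN expansion. The BHs are represented by point particles, and power-law self-energies are absorbed in the masses. Finite size effects arise only beyond 2PN order [9].

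## III. Post-Newtonian Interaction of Two Dyons

### Structure of the Action

The conservative dynamics follows from the Fokker action, obtained by inserting the time-symmetric fields into the Einstein–Maxwell action. Magnetic charges are included in Dirac's manner [14]. We eliminate the EM field first, holding the metric and the world-lines fixed.

Let $f_a$ be the field of a unit electric charge on the $a$-th world-line, and $\tilde f_a$ its dual. By linearity, the full field is $F=\sum_a(q_af_a+g_a\tilde f_a)$. Write its stress tensor as a symmetric bilinear form, $T^{\mu\nu}=t^{\mu\nu}(F,F)$. Duality invariance gives $t(\tilde f,\tilde f')=t(f,f')$ and $t(f,\tilde f')=-t(\tilde f,f')$, so that

$$T^{\mu\nu}=\sum_{a,b}\sigma_{ab}\,t^{\mu\nu}(f_a,f_b)+2\kappa\,t^{\mu\nu}(f_1,\tilde f_2). \tag{3}$$

The stress tensor is the metric variation of the EM action, and by eq.(2) the flat-space action splits in the same way. Integrating from the flat metric $\eta$ to $g$, we get

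$$S_{em}=\sum_{a,b}\sigma_{ab}I_{ab}[g]+\kappa K[g], \tag{4}$$

where the $I_{ab}$ are precisely the functionals of the electric problem.

The difference $K[g]-K[\eta]$ is built from $t(f_1,\tilde f_2)$. Hence it is independent of the Dirac strings and is invariant under rotations. Since it contains one Levi-Civita tensor, it is odd under space inversion and odd under time reversal.

Next, we eliminate the metric in harmonic gauge. Consider a term with $N_m$ mass vertices, $N_e$ vertices from eq.(4) and $N_t$ time derivatives. By dimensional analysis, it is of order $c^{-(2N_m+4N_e+N_t-4)}$. Through $c^{-4}$, there are only three classes of terms.

1. **Terms with no $K$ vertex and $N_e\le1$.** These are the terms of the electric problem, with $q_aq_b$ replaced by $\sigma_{ab}$.

2. **Terms with $N_e=1$ whose vertex is $K$.** Time reversal makes $N_t$ odd, so $(N_m,N_t)$ is $(0,1)$, $(0,3)$ or $(1,1)$. The last case would be a rotation invariant pseudoscalar, linear in the velocities and otherwise built from $\vec x$ alone. No such quantity exists, and only the flat-space terms remain.

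3. **Terms with $N_e=2$.** Here $N_m=N_t=0$, so these describe static one-graviton exchange between two EM stress tensors.

We now evaluate the second and third classes.

### Terms Linear in $\kappa$

The time-symmetric potentials of a unit charge at $\vec x_2$ are $1/r+\frac12\partial_t^2r+\dots$ and $\vec v_2/r+\frac12\partial_t^2(r\vec v_2)+\dots$. Here $\partial_t$ acts at fixed $\vec x_1$. Using $\nabla\times\nabla\times(r\vec v_2)=\nabla(\vec v_2\cdot\nabla r)-2\vec v_2/r$, the fields become

$$\vec E=\frac{\vec n}{r^2}+\nabla\times\vec C+\dots,\qquad \vec B=\frac{\vec v_2\times\vec n}{r^2}+\partial_t\vec C+\dots,\qquad \vec C=\tfrac12\partial_t(\vec n\times\vec v_2).$$

Up to $O(c^{-5})$, the $\kappa$ part of eq.(2) is then $\kappa[\vec v\times\vec n/r^2+\vec v_1\times(\nabla\times\vec C)-\partial_t\vec C]$. This force follows from

$$L_\kappa=\kappa\,\vec A(\vec x)\cdot\vec v+\kappa\,\vec v_1\cdot\vec C,\qquad \nabla\times\vec A=\vec n/r^2 . \tag{5}$$

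The first term gives the equal and opposite force on D2. The second changes only by a total time derivative under $1\leftrightarrow2$. So eq.(5) describes both dyons.

### Gravitation of the Field Stresses

As $T^{\mu\nu}$ is traceless, static one-graviton exchange gives

$$L_{TT}=\int\!\!\int\frac{T^{00}T'^{00}+T^{ij}T'^{ij}-2T^{0i}T'^{0i}}{|\vec y-\vec y\,'|}\,d^3y\,d^3y' , \tag{6}$$

where a prime denotes evaluation at $\vec y\,'$. For static dyons, the $\sigma_{ab}$ terms of eq.(3) have only $00$ and $ij$ components, while the $\kappa$ term has only $0i$ components. Hence there is no $\kappa\sigma_{ab}$ term.

The $\sigma\sigma$ terms have the same coefficients as in the electric problem. However, that problem fixes only the sum of the coefficients of $\sigma_{11}\sigma_{22}$ and $\sigma_{12}^2$, since both reduce to $q_1^2q_2^2$. To separate them, we take the Fourier transform of the self-field stresses of one dyon. At wave vector $\vec Q$,

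$$T^{00}=-\frac{\pi}{8}\sigma_{aa}Q,\qquad T^{ij}=-\frac{\pi}{16}\sigma_{aa}Q\,\Big(\delta^{ij}-\frac{Q^iQ^j}{Q^2}\Big).$$

The product of two such tensors with the propagator $4\pi/Q^2$ is a constant, whose transform vanishes for $r\ne0$. Thus $\sigma_{11}\sigma_{22}$ does not occur, and $q_1^2q_2^2$ must be read as $\sigma_{12}^2$.

There remains the $\kappa^2$ term. Put $r_a=|\vec y-\vec x_a|$, $S=r_1+r_2+r$ and $\vec W=(\vec y-\vec x_1)\times(\vec y-\vec x_2)$. The momentum density of the field is

$$T^{0i}=\frac{\kappa}{4\pi}\Big(\nabla_1\times\nabla_2\frac1{r_1r_2}\Big)^i=\frac{\kappa\,W^i}{4\pi r_1^3r_2^3}, \tag{7}$$

where $\nabla_a=\partial/\partial\vec x_a$. Fock's identity $\nabla^2\ln S=1/r_1r_2$ [15] supplies its potential:

$$\mathcal V^i\equiv\int\frac{T'^{0i}\,d^3y'}{|\vec y-\vec y\,'|}=-\kappa\,(\nabla_1\times\nabla_2\ln S)^i=\frac{\kappa\,W^i}{r\,r_1r_2\,S}. \tag{8}$$

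We introduce spheroidal coordinates $\xi=(r_1+r_2)/r$ and $\eta=(r_2-r_1)/r$. In these, $W^2=r^4(\xi^2-1)(1-\eta^2)/4$, $r_1r_2=r^2(\xi^2-\eta^2)/4$ and $d^3y=\pi r^3(\xi^2-\eta^2)\,d\xi\,d\eta/4$. Expanding the positive integrand in powers of $\eta^2/\xi^2$,

$$\begin{aligned}\int T^{0i}\mathcal V^i d^3y&=\frac{4\kappa^2}{r^3}\int_1^\infty\! d\xi\int_{-1}^1\! d\eta\,\frac{(\xi-1)(1-\eta^2)}{(\xi^2-\eta^2)^3}\\&=\frac{4\kappa^2}{r^3}\sum_{l\ge0}\frac{l+1}{(2l+1)(2l+3)(2l+5)}=\frac{\kappa^2}{2r^3}.\end{aligned} \tag{9}$$

In the last step, the summand is half of $1/[(2l+3)(2l+5)]+1/[(2l+1)(2l+3)(2l+5)]$. These two series telescope to $1/6$ and $1/12$. By eq.(6), the contribution to the Lagrangian is $-\kappa^2/r^3$.

### The Lagrangian

Collecting the three classes and restoring $G$ and $c$, we arrive at our principal result,

$$\boxed{\,L=L_{el}+\frac{\kappa}{c}\vec A\cdot\vec v+\frac{\kappa}{2c^3}\,\vec v_1\cdot\Big[\vec n\times\Big(\vec a_2+\frac{\vec n\cdot\vec v_2}{r}\,\vec v_2\Big)\Big]-\frac{G\kappa^2}{c^4r^3}+O(c^{-5}).\,} \tag{10}$$

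Here $L_{el}$ is the Lagrangian of [9], eq.(18), with the replacements $q_aq_b\to\sigma_{ab}$ and $q_1^2q_2^2\to\sigma_{12}^2$. It is written out in the Appendix.

## IV. Dynamics in the Centre of Mass Frame

### The Hamiltonian and the Cone

We set $m_1+m_2=1$ and define $\nu=m_1m_2$, $\delta=m_1-m_2$ and $z_a=Z_a/m_a$. The charges enter through

$$\begin{gathered}\zeta+ik=\bar z_1z_2,\qquad s=1-\zeta,\qquad \tau=|z_1|^2+|z_2|^2,\\ \chi=m_1|z_1|^2+m_2|z_2|^2,\qquad \beta=2s-1+\chi .\end{gathered} \tag{11}$$

In particular $k=\kappa/\nu$. Bound orbits require $s>0$. A hat denotes division by $\nu$.

Put $\vec x_1=\vec R+m_2\vec x$, $\vec x_2=\vec R-m_1\vec x$ and $\vec V=\dot{\vec R}$. Vanishing total momentum means that the action is stationary in $\vec V$. This gives

$$\vec V=\tfrac12\nu\delta\Big[\Big(v^2-\frac sr\Big)\vec v-\frac{s\dot r}{r}\vec n\Big]+O(c^{-3}),\qquad \vec R=\tfrac12\nu\delta\Big(v^2-\frac sr\Big)\vec x+O(c^{-3}). \tag{12}$$

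Since $\vec V=O(c^{-2})$, its elimination adds only $-V^2/2$ to the Lagrangian evaluated at $\vec V=0$. The 1PN part of the latter is

$$\hat L_1=\tfrac18(1-3\nu)v^4+\frac{(3+\nu s)v^2+\nu s\dot r^2}{2r}-\frac{\beta}{2r^2}. \tag{13}$$

The $c^{-3}$ term of eq.(10) reduces to $\frac12\nu k\,(\vec n\times\vec v)\cdot\vec a$ in $\hat L$. We remove the acceleration by a redefinition of the position [16], $\vec x\to\vec x+\frac12\nu k\,\vec n\times\vec v$. This adds

$$\tfrac12\nu k\,(\vec n\times\vec v)\cdot\Big(-\vec a-\frac{s\vec n}{r^2}+\frac{k\,\vec v\times\vec n}{r^2}\Big), \tag{14}$$

and leaves behind the 2PN term $-\nu k^2|\vec n\times\vec v|^2/2r^2$.

A further shift, of order $c^{-4}$, replaces $\vec a$ by $-s\vec n/r^2$ in the 2PN part of $L_{el}$. Its effect on the monopole term is $O(c^{-5})$. The resulting $\hat L_2$ is given in the Appendix.

We now pass to the kinetic momentum $\vec p=\partial\hat L/\partial\vec v-k\vec A$, for which $\{p_i,p_j\}=k\epsilon_{ijl}n_l/r^2$. Let $p_r=\vec n\cdot\vec p$ and $\ell=|\vec x\times\vec p|$. In the Legendre transform, the 2PN part that is free of $k$ equals $-\hat L_2+\frac12|\partial\hat L_1/\partial\vec v|^2+V^2/2\nu$, evaluated at $\vec v=\vec p$. Therefore

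$$\hat H=\frac{p^2}{2}-\frac sr-\frac{1-3\nu}{8}p^4-\frac{(3+\nu s)p^2+\nu s p_r^2}{2r}+\frac{\beta}{2r^2}+H_2 , \tag{15}$$

$$\begin{aligned}H_2={}&\tfrac1{16}(1-5\nu+5\nu^2)p^6\\&+\frac1{8r}\big[(5-18\nu+2\nu s-3\nu^2s)p^4-2\nu(3-s+\nu s)p^2p_r^2-3\nu^2s\,p_r^4\big]\\&+\frac{p^2}{4r^2}\big[11+\nu(18s+s^2-7+3\tau)+(1+\nu)\chi\big]\\&+\frac{p_r^2}{2r^2}\big[-1+\nu(5-2s-3\tau)+(1+\nu)\chi\big]\\&+\frac{2-4s-2\chi+\nu(4-2\tau-6s^2+s^3)}{4r^3}+\nu k^2\Big(\frac{\ell^2}{2r^4}+\frac1{r^3}\Big).\end{aligned} \tag{16}$$

Because $\hat H$ depends only on $r$, $p_r$ and $\ell^2$, it conserves

$$\vec j=\vec x\times\vec p-k\vec n,\qquad\text{with}\qquad \ell^2=j^2-k^2,\qquad \cos\theta\equiv\frac{\vec j\cdot\vec n}{j}=-\frac kj . \tag{17}$$

Thus, in these coordinates, **the separation vector stays on a fixed cone through 2PN order**. Moreover, $\dot{\vec n}=2(\partial\hat H/\partial\ell^2)\,\vec j\times\vec n$. The azimuth about $\vec j$ therefore obeys $\dot\phi=\partial\hat H/\partial j$.

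### Periastron Advance and Binding Energy

Following Damour and Schäfer [17], we extract the observables from the radial action $i_r=\frac1{2\pi}\oint p_r\,dr$. Put $w=1/r$, $\lambda=3+(1-\nu)s$ and $\rho=6s+(1+\nu)s^2-\beta$. Solving $\hat H=\varepsilon$ iteratively gives

$$p_r^2=2\varepsilon+2sw-\ell^2w^2+Y_1\big[1+(1-3\nu)\varepsilon+\lambda w\big]-2H_2 ,$$

$$Y_1=(1-3\nu)\varepsilon^2+2\lambda\varepsilon w+\rho w^2-\nu s\ell^2w^3 .$$

The Damour–Deruelle substitution [18] $\bar w=1/(r-\nu s/2)$ removes the cubic 1PN term:

$$p_r^2=P_0+2P_1\bar w-\bar\jmath^{\,2}\bar w^2+Y_2-2H_2 . \tag{18}$$

Here $P_0=2\varepsilon+(1-3\nu)\varepsilon^2$, $P_1=s+\lambda\varepsilon$ and $\bar\jmath^{\,2}=j^2-2A_0$, with $A_0$ given in eq.(20). The remainder is

$$\begin{aligned}Y_2={}&(1-3\nu)^2\varepsilon^3+3(1-3\nu)\lambda\varepsilon^2w+\big[(1-3\nu)\rho+2\lambda^2-\nu s\lambda\big]\varepsilon w^2\\&+\big[(\lambda-\nu s)\rho+\tfrac12\nu^2s^3-\nu s(1-3\nu)\varepsilon\ell^2\big]w^3+\nu s\big(\tfrac34\nu s-\lambda\big)\ell^2w^4 .\end{aligned}$$

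Both $Y_2$ and $H_2$ are of 2PN order, so they may be integrated over a Kepler orbit:

$$i_r=\frac{P_1}{\sqrt{-P_0}}-\bar\jmath+\frac1{2\pi}\oint\big(\tfrac12Y_2-H_2\big)dt .$$

On that orbit $p^2=2\varepsilon+2sw$ and $p_r^2=p^2-\ell^2w^2$. For $n=0,\dots,5$, the integrals $\frac1{2\pi}\oint w^n dt$ are

$$\frac{s}{(-2\varepsilon)^{3/2}},\quad\frac1{\sqrt{-2\varepsilon}},\quad\frac1\ell,\quad\frac s{\ell^3},\quad\frac{3s^2+2\varepsilon\ell^2}{2\ell^5},\quad\frac{5s^3+6s\varepsilon\ell^2}{2\ell^7}.$$

Adding up the terms, we obtain

$$i_r=\frac{s+n_1\varepsilon+n_2\varepsilon^2}{\sqrt{-2\varepsilon}}-j+\frac{A_0+A_1\varepsilon}{j}+\frac{A_0^2+s\Gamma}{2j^3}, \tag{19}$$

$$\begin{aligned}n_1&=3+\tfrac14(3-\nu)s,\qquad n_2=\tfrac14(5+3\nu)+\tfrac1{32}(3\nu^2+6\nu-5)s,\\A_0&=3s+\tfrac12(\zeta^2+k^2-\chi),\qquad A_1=\tfrac92+3s-\tfrac32\chi-\nu A_0,\\\Gamma&=\tfrac{17}2s+2(\zeta^2-\chi)-\tfrac52s\chi+\nu\big[\tau-5s^2+\tfrac12s(\chi-3\tau)-(2+\tfrac32s)(\zeta^2+k^2)\big].\end{aligned} \tag{20}$$

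The radial period is $T=2\pi\,\partial i_r/\partial\varepsilon$. The azimuth swept in one period is $-2\pi\,\partial i_r/\partial j$. Hence the periastron advance, for any eccentricity, is

$$\frac{\Delta\phi}{2\pi}=\frac{A_0+A_1\varepsilon}{j^2}+\frac{3(A_0^2+s\Gamma)}{2j^4}. \tag{21}$$

For circular orbits, $i_r=0$ gives $j=s(-2\varepsilon)^{-1/2}(1-2j_1\varepsilon+4j_2\varepsilon^2)$, where

$$j_1=\frac{A_0}{s^2}-\frac{n_1}{2s},\qquad j_2=\frac{n_2}{4s}-\frac{A_1}{2s^2}+\frac{A_0n_1}{2s^3}+\frac{s\Gamma-A_0^2}{2s^4}.$$

The orbital frequency is $\omega=d\varepsilon/dj$. In terms of $u=(s\omega)^{2/3}$, inversion yields the binding energy

$$\varepsilon=-\frac u2\Big[1-\tfrac23j_1u+\big(\tfrac13j_1^2-2j_2\big)u^2\Big]. \tag{22}$$

## V. Radiation and Inspiral

In this section we work to relative order $c^{-2}$. Tails and the other non-linear propagation effects begin at relative order $c^{-3}$. The shifts of section IV are also negligible here. From eq.(13) and the monopole force, the acceleration is

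$$\begin{aligned}\vec a={}&-\frac{s\vec n}{r^2}+\frac{k\,\vec v\times\vec n}{r^2}+(3+s-2\nu s)\frac{\dot r\,\vec v}{r^2}\\&+\frac{\vec n}{r^2}\Big[\frac{s-3-6\nu s}{2}v^2+\frac32\nu s\dot r^2+\frac{\beta+3s+2\nu s^2}{r}\Big].\end{aligned} \tag{23}$$

### V (a). Electromagnetic Radiation

By linearity, the radiated $\vec E+i\vec B$ is the sum of the fields of two unit electric charges, weighted by $Z_a$. The electric and magnetic dipole moments thus combine into

$$\vec{\mathcal D}=\sum_aZ_a\Big(\vec d_a+\frac i2\,\vec x_a\times\vec v_a\Big),\qquad \vec d_1=\vec x_1-m_2\vec n+\frac1{10}\frac{d}{dt}\big[2x_1^2\vec v_1-(\vec x_1\cdot\vec v_1)\vec x_1\big], \tag{24}$$

with $\vec d_2$ obtained by exchange. This $\vec d_a$ is the 1PN dipole moment of the electric problem [11]. Its last term is the flat-space retardation correction [19].

The term $-m_2\vec n$ arises because a Newtonian potential $U$ acts as a permittivity $1+2U$. The polarization $U\vec E/2\pi$ contributes $(m_2/2\pi)\nabla_1\!\int d^3y/r_1r_2=-m_2\vec n$.

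We define

$$\Delta=z_1-z_2,\qquad \Sigma=m_2z_1+m_1z_2,\qquad D=|\Delta|^2,\qquad \Xi=\delta\,\mathrm{Re}\,\bar\Delta\Sigma ,$$

and note that $\mathrm{Im}\,\bar\Delta\Sigma=k$. Inserting eq.(12) into eq.(24),

$$\frac{\vec{\mathcal D}}{\nu}=\Delta(\vec x-\vec n)+\frac i2\Sigma\,\vec x\times\vec v+\frac\delta2(\Sigma+\delta\Delta)\Big(v^2-\frac sr\Big)\vec x+\frac{\nu\Delta-\delta\Sigma}{10}\Big[3r\dot r\vec v-\Big(v^2+\frac sr\Big)\vec x\Big].$$

In the correction terms we may use $\vec x\times\vec v=\vec j+k\vec n$ and $v^2=2\varepsilon+2s/r$. The Runge–Lenz vector further gives $r\dot r\vec v=2\varepsilon\vec x+s\vec n+\text{constant}$. Up to a constant vector, then,

$$\frac{\vec{\mathcal D}}{\nu}=\Big\{\Delta+\frac\varepsilon5\big[3\delta\Sigma+(5-18\nu)\Delta\big]\Big\}\vec x+\Big\{-\Delta+\frac{s\delta}2(\Sigma+\delta\Delta)+\frac i2k\Sigma\Big\}\vec n . \tag{25}$$

The complex quadrupole moment is $\mathcal Q_{ij}=\nu\Sigma\,x^{\langle i}x^{j\rangle}$, where angular brackets denote the symmetric trace-free part. The luminosity is $\frac23|\ddot{\vec{\mathcal D}}|^2+\frac1{20}|\dddot{\mathcal Q}_{ij}|^2$. Since $\vec a\cdot\ddot{\vec n}=s\ell^2/r^6$ at leading order, we find

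$$P_{em}=\frac23\nu^2\Big[(D+\alpha\varepsilon)\,a^2+\varpi\,\frac{s\ell^2}{r^6}\Big]+\frac14|\Sigma|^2P_Q , \tag{26}$$

$$\alpha=\tfrac65\Xi+\big(2-\tfrac{36}5\nu\big)D,\qquad \varpi=s\Xi+\big[(1-4\nu)s-2\big]D-k^2 .$$

Here $P_Q=\frac8{15}\nu^2s^2(12v^2-11\dot r^2)/r^4$ is the leading GW luminosity.

### V (b). Gravitational Radiation

The 1PN mass quadrupole moment [20] integrates $T^{00}+T^{ii}$ against $y^{\langle i}y^{j\rangle}$. Its other terms already carry $c^{-2}$, so the field momentum of eq.(7) enters it only at $c^{-3}$.

With $\Phi=\sum_a Z_a/r_a$, the EM part of this density is

$$\frac{|\nabla\Phi|^2}{4\pi}=\frac{\nabla^2|\Phi|^2}{8\pi}-\frac{\mathrm{Re}\,\bar\Phi\nabla^2\Phi}{4\pi}.$$

The first term has zero finite-part integral against a harmonic polynomial. The second adds $\sigma_{12}/r$ to the effective mass of each body, alongside the gravitational $-m_1m_2/r$. The moment is therefore the neutral one [20] with $1/r$ replaced by $s/r$:

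$$\frac{I_{ij}}\nu=\Big[1+\frac{29}{42}(1-3\nu)v^2-\frac{(5-8\nu)s}{7r}\Big]x^{\langle i}x^{j\rangle}+(1-3\nu)\Big[\frac{11}{21}r^2v^{\langle i}v^{j\rangle}-\frac47r\dot r\,x^{\langle i}v^{j\rangle}\Big]. \tag{27}$$

For a circular orbit, eqs.(17) and (23) give

$$\omega^2=\frac s{r^3}\Big[1-\frac1r\Big(\frac{3+s}2-\nu s+\frac{\beta-k^2}s\Big)\Big],\qquad\cos^2\theta=\frac{k^2u}{s^2}. \tag{28}$$

The GW power is then $\frac{32}5\nu^2\omega^6r^4\sin^4\theta$ times

$$1+\tfrac1{16}\cot^2\theta+\big(\tfrac97\nu-\tfrac{23}{21}\big)u+\tfrac{155}{112}\delta^2u .$$

The three corrections come, respectively, from the quadrupole harmonic at frequency $\omega$, from the 1PN terms of eq.(27), and from the Newtonian mass octupole and current quadrupole [20]. Eliminating $r$ and $\theta$,

$$P_{gw}=\frac{32\nu^2u^5}{5s^2}\Big\{1-u\Big[\frac{127}{336}+\frac{35}{12}\nu+\frac2s+\frac{4\beta}{3s^2}+\frac{29k^2}{48s^2}\Big]\Big\}. \tag{29}$$

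### V (c). Orbital Decay

Since $P_Q$ is already $O(c^{-2})$ relative to the dipole luminosity, only the leading GW losses are needed here. The dipole carries off angular momentum at the rate $\frac23\mathrm{Re}(\dot{\bar{\mathcal D}}\times\ddot{\mathcal D})$. We take the $z$-axis along $\vec j$. Up to a total time derivative, the $z$-component of this rate is

$$\tfrac23\nu^2\big[(D+\alpha\varepsilon)(\vec v\times\vec a)_z+\varpi s\ell/r^4\big].$$

At 1PN order, eq.(18) is solved by $\bar w=(1+e\cos\psi)/r_0$, with $r_0=\bar\jmath^{\,2}/P_1$ and $e^2=1+P_0\bar\jmath^{\,2}/P_1^2$. Hamilton's equation for $\dot r$ gives

$$dt=\frac{d\psi}{\bar\jmath\,\bar w^2}\big[1+(1-3\nu)\varepsilon+\lambda w\big].$$

Combining this with eq.(23),

$$a^2dt=\frac{s^2\bar w^2d\psi}{\bar\jmath}\Big\{1+\Big(11\nu-5-\frac6s\Big)\varepsilon-\Big(9+5s-7\nu s+\frac{2\beta}s\Big)w+\Big(2-\nu+\frac6s+\frac{k^2}{s^2}\Big)\ell^2w^2\Big\},$$

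$$(\vec v\times\vec a)_z\,dt=\frac{sj\,\bar w\,d\psi}{\bar\jmath}\Big\{1-\frac{k^2}{j^2}+\Big(3\nu-1+\frac3s\Big)\varepsilon+\Big(\frac{\nu s}2-s+\frac{k^2-\beta}s\Big)w+\frac32\nu\ell^2w^2\Big\}.$$

In the corrections, $\varepsilon=-s(1-e^2)/2r_0$ and $\ell^2=j^2=sr_0$. The $\psi$ integrals are elementary, and the quadrupole averages are those of Peters [21]. With $N=\frac{12}5s(4+|\Sigma|^2)$, the total losses per radial period are

$$E_{rad}=\frac{4\pi\nu^2s^2}{3\bar\jmath\,r_0^2}\Big\{D\Big(1+\frac{e^2}2\Big)+\frac1{r_0}\Big[E_0+E_2e^2+E_4e^4+N\Big(1+\frac{73}{24}e^2+\frac{37}{96}e^4\Big)\Big]\Big\}, \tag{30}$$

$$J_{rad}=\frac{4\pi\nu^2sj}{3\bar\jmath\,r_0}\Big\{D+\frac1{r_0}\Big[J_0+J_2e^2+N\Big(1+\frac78e^2\Big)\Big]\Big\}, \tag{31}$$

where

$$\begin{aligned}E_0&=\tfrac25s\Xi-k^2+D\big[-2-\tfrac12s+\tfrac1{10}\nu s+(k^2-2\beta)/s\big],\\E_2&=\tfrac{33}{10}s\Xi-3k^2+D\big[-3+\tfrac34s-\tfrac{71}{20}\nu s+3(k^2-\beta)/s\big],\\E_4&=\tfrac{27}{40}s\Xi-\tfrac38k^2+D\big[\tfrac38s-\tfrac{37}{40}\nu s+\tfrac38k^2/s\big],\\J_0&=\tfrac25s\Xi-k^2+D\big[-\tfrac72-\tfrac12s+\tfrac1{10}\nu s-\beta/s\big],\\J_2&=\tfrac{11}{10}s\Xi-\tfrac12k^2+D\big[\tfrac12+\tfrac12s-\tfrac85\nu s+\tfrac12(k^2-\beta)/s\big].\end{aligned}$$

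Under the standard assumption of adiabatic balance, $\nu T\dot\varepsilon=-E_{rad}$ and $\nu T\dot j=-J_{rad}$. The cone narrows according to eq.(17). For $e=0$, eqs.(22), (28) and (30) give the chirp

$$\dot u=\frac{4\nu u^4}{3s^2}(D+\Lambda u), \tag{32}$$

$$\Lambda=\frac{48}5+\frac{12}5|\Sigma|^2+\frac25\Xi-\frac{k^2}s+D\Big[\frac{13\nu-5}{30}-\frac1s+\frac{k^2-4\beta}{3s^2}\Big].$$

## VI. Results and Discussions

The results pass several checks that were not used in deriving them.

- **Neutral limit.** Eq.(19) becomes the 2PN radial action of [17], and eq.(29) has the familiar coefficient $-1247/336-35\nu/12$.
- **Test-particle limit.** For $\nu\to0$ and $k=0$, eq.(19) agrees with the Reissner–Nordström coefficients in [10]. For $k\ne0$, it depends on $k$ only through $\ell^2=j^2-k^2$, as the exact test motion requires.
- **Lorentz invariance.** Apart from the linear mass weighting in $\chi$, the $1/j$ term may depend on the mass ratio only through a factor $1/(1+\nu\varepsilon)$ [10]. This is the $-\nu A_0$ in $A_1$. The $k^2$ part of $A_0$ comes from the $c^{-1}$ term of eq.(10), while that of $A_1$ comes from the $c^{-3}$ term. Their agreement tests the latter, including its sign.
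- **Circular orbits.** At $e=0$, eqs.(30) and (31) satisfy $E_{rad}=\omega J_{rad}$, including all $k^2$ terms.
- **Coulomb limit.** For a test charge without gravity, the square bracket in eq.(30) reduces to $sD(\frac32+\frac{19}4e^2+\frac58e^4)$. The relativistic Larmor formula gives the same.

The term of eq.(26) that is explicitly quadratic in $k$ is

$$\frac23\nu^2k^2(D-s)\frac{\ell^2}{r^6}. \tag{33}$$

The part proportional to $D$ is the one found in [1, 3, 4]. The part proportional to $s$ is absent there, and has a simple origin. A moving magnetic charge carries an electric dipole moment $-\frac12g\,\vec x\times\vec v$, and a moving electric charge carries the analogous magnetic moment. For $\kappa\neq0$ the vector $\vec x\times\vec v$ precesses, so these moments radiate and interfere with the leading dipole field.

Whenever $D<s$, the interference reverses the sign of the correction. For one electric and one magnetic BH, this condition is $|z_1|^2+|z_2|^2<1$.

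Table I illustrates the changes for an electric and a magnetic BH of equal mass, with $z_1=z$ and $z_2=iz$. Even at extremality, $z=1$, the Newtonian treatment accounts for only one sixth of the leading periastron advance.

**Table I.** Coefficients of eqs.(21) and (32) for $\nu=1/4$, $z_1=z$, $z_2=iz$.

| Coefficient | Newtonian treatment [1, 3, 4] | Present work |
|---|---|---|
| $A_0$ | $\frac12z^4$ | $3-\frac12z^2+\frac12z^4$ |
| $A_1$ | $0$ | $\frac{27}4-\frac{11}8z^2-\frac18z^4$ |
| $\Gamma$ | $0$ | $\frac{29}4-\frac{37}8z^2-\frac78z^4$ |
| $\Lambda$ | $\frac{48}5+\frac23z^6$ | $\frac{48}5-\frac{43}{12}z^2-\frac{11}3z^4+\frac23z^6$ |

## VII. Conclusions

Duality, parity and time reversal reduce the 2PN problem of two dyonic BHs to the electric problem, one flat-space expansion and two static integrals. The outcome, eq.(10), brings the conservative dynamics of arbitrary dyonic pairs to the PN order available for electric ones. The motion remains conical, and its precession and binding energy are given by eqs.(21) and (22).

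The luminosities in eqs.(26) and (29) are complete at the order where $\kappa$ first affects them, and eqs.(30)–(32) govern the resulting inspiral. In the radiative sector, the case $\kappa=0$ is known to a higher order [12]. Reaching that order for $\kappa\ne0$ requires the 2PN dyonic dipole moment, which we have not computed. Spins are likewise left for future study.

## Appendix: The Electric Part of the Lagrangian

Let $b=m_1m_2-\sigma_{12}$, $N_a=\vec n\cdot\vec v_a$, $a_{an}=\vec n\cdot\vec a_a$ and $v_{12}=\vec v_1\cdot\vec v_2$. After the replacements stated below eq.(10), eq.(18) of [9] reads

$$\begin{aligned}L_{el}={}&m_1\Big(\frac{v_1^2}2+\frac{v_1^4}8+\frac{v_1^6}{16}\Big)+\frac b{2r}+\frac{3m_1m_2}{2r}(v_1^2-v_{12})-\frac b{4r}(v_{12}+N_1N_2)\\&-\frac{m_1^2m_2-2m_1\sigma_{12}+m_2\sigma_{11}}{2r^2}\\&+b\Big\{\frac r{16}(3\vec a_1\!\cdot\!\vec a_2-a_{1n}a_{2n})+\frac18\big(v_2^2a_{1n}+N_1^2a_{2n}+2N_1\vec a_2\!\cdot\!\vec v_1\big)\\&\qquad+\frac{v_1^2v_2^2-2v_{12}^2-2v_2^2N_1^2+3N_1^2N_2^2}{16r}\Big\}\\&+m_1m_2\Big\{\frac{3r}4\vec a_1\!\cdot\!\vec a_2+\frac32N_1\vec a_2\!\cdot\!\vec v\\&\qquad+\frac{7v_1^4+v_1^2v_2^2+2v_{12}^2-10v_1^2v_{12}+6N_1N_2(v_{12}-v_1^2)}{8r}\Big\}\\&+\frac1{4r^2}\Big\{m_1m_2^2(7v_1^2+2N_1^2)+2m_1^2m_2(4v_1^2-7v_{12})-m_1\sigma_{22}(v_1^2+2N_1^2)\\&\qquad+2m_2\sigma_{11}(2N_1^2+3v_{12}-2v_1^2)+2m_1\sigma_{12}(v_1^2-2v_{12}-2N_1^2)\Big\}\\&+\frac1{2r^3}\Big\{m_1^3m_2+3m_1^2m_2^2-2m_1(m_1+4m_2)\sigma_{12}+m_2(m_1+2m_2)\sigma_{11}+3\sigma_{12}^2\Big\}\\&+(1\leftrightarrow2),\end{aligned}$$

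where the exchange also reverses $\vec n$ and $\vec v$. Substituting $\vec v_1=m_2\vec v$, $\vec v_2=-m_1\vec v$ and $\vec a=-s\vec n/r^2$, its 1PN part gives eq.(13), and its 2PN part gives

$$\begin{aligned}\hat L_2={}&\tfrac1{16}(1-5\nu+5\nu^2)v^6+\frac{(7-18\nu-\nu^2s)v^4+2\nu(3-\nu s)v^2\dot r^2+3\nu^2s\dot r^4}{8r}\\&+\frac{v^2}{8r^2}\big[14+\nu(14-12s-s^2-6\tau)-2(1+\nu)\chi\big]\\&+\frac{\dot r^2}{8r^2}\big[4+\nu(32s+3s^2-20+12\tau)-4(1+\nu)\chi\big]\\&-\frac{2-4s-2\chi+\nu(4-2\tau-6s^2+s^3)}{4r^3}.\end{aligned}$$
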